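\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\baselineskip=15.5pt

\title[Maximal rank of the monodromy map]{Maximal rank of the monodromy map for logarithmic differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a connected complex reductive group. We compute the generic rank of the monodromy map for logarithmic connections on the trivial principal $G$--bundle over a varying compact Riemann surface of genus $g$ with $d\geq 2$ marked points. This rank is always maximal. In particular, the map is generically an immersion if and only if
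$$g\cdot\dim G\,\geq\, 3g-3+d\, ,$$
which settles the cases left open by Aprodu, Biswas, Dumitrescu and Heller. The maximal rank is attained over every pointed Riemann surface other than a hyperelliptic one marked at two conjugate points. For $g\geq 2$ we also compute the rank at the generic system with arbitrary prescribed non-resonant residues. When the Lie algebra is simple and the residues are confined to nonzero non-resonant adjoint orbits, the generic rank remains maximal, apart from explicit exceptions with $d=3$ in symplectic type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about the Riemann--Hilbert correspondence is how much of a linear differential system can be recovered from its monodromy when the Riemann surface and the poles are allowed to move. This article is concerned with the infinitesimal form of that question.

Let $G$ be a connected reductive complex algebraic group of dimension $n>0$, with Lie algebra $\g$. Let ${\mathcal T}_{g,d}$ be the Teichm\"uller space of genus $g$ with $d$ ordered marked points, and assume that its dimension
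$$N\,:=\,3g-3+d$$
is positive. A \emph{logarithmic $\g$--differential system} is a triple $(X,D,\delta)$, where $(X,D)\in{\mathcal T}_{g,d}$ and $\delta\in H^0(X,K_X(D))\otimes\g$. The form $\delta$ defines a logarithmic connection on $X\times G$. The system is \emph{irreducible} if its monodromy lies in no proper parabolic subgroup. Write ${\mathbb T}(G)$ for the space of irreducible systems modulo conjugation, and ${\mathcal R}_G$ for the irreducible $G$--character variety of the punctured surface. Both are complex orbifolds, and monodromy gives a holomorphic map
$$\widehat\theta\,:\,{\mathbb T}(G)\,\longrightarrow\,{\mathcal R}_G\, .$$
For $d\geq 1$ we have $\dim{\mathbb T}(G)-\dim{\mathcal R}_G=N-gn$ \cite[Sections 3.2 and 4.1]{ABDH}.

The case $d=0$ was studied first. Calsamiglia, Deroin, Heu and Loray \cite{CDHL} showed that $\widehat\theta$ is a local biholomorphism for $g=2$ and $G={\rm SL}(2,\CC)$. Biswas and Dumitrescu \cite{BD} showed that it is generically an immersion for $g\geq 2$ and $n\geq 3$. Markovi\'c and To\v{s}i\'c \cite{MT} later computed its derivative for ${\rm SL}(2,\CC)$ in terms of Beltrami differentials. See \cite{BDHHS} for a survey.

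The logarithmic case is the subject of the paper \cite{ABDH} of Aprodu, Biswas, Dumitrescu and Heller. Their main theorem gives a generic immersion when $g\geq 2$ and $d\leq n-2$, and when $g=1$ and $d\leq n$. It excludes an immersion when $gn<N$, by comparing dimensions. For $g\geq 2$ this leaves open the range
$$n-1\,\leq\, d\,\leq\,(n-3)g+3\, .$$
We close this gap, and we also determine the rank when $gn<N$ (see Theorem \ref{thm1}).

\begin{theorem}\label{thm-i}
Let $d\geq 2$. The differential of $\widehat\theta$ has maximal rank at the generic point of ${\mathbb T}(G)$. Thus $\widehat\theta$ is
\begin{enumerate}
\item generically an immersion if and only if $g\cdot\dim G\geq 3g-3+d$;
\item generically a submersion if and only if $g\cdot\dim G\leq 3g-3+d$.
\end{enumerate}
Moreover, the rank is maximal at the generic system over \emph{every} $(X,D)\in{\mathcal T}_{g,d}$, with exactly one exception: $g\geq 2$, $\dim G\geq 3$, the curve $X$ is hyperelliptic, and $D$ is a fiber of the hyperelliptic map.
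\end{theorem}

For example, if $G={\rm SL}(2,\CC)$ and $g\geq 1$, then $\widehat\theta$ is generically an immersion for $d=2$, a local biholomorphism for $d=3$, and a submersion for $d\geq 4$. The value $d=1$ is degenerate, and the statement of \cite{ABDH} needs an adjustment there; see Remark \ref{rem-d1}.

In applications the residues are usually given in advance, and a statement about the generic point of ${\mathbb T}(G)$ does not apply. Call an element of $\g$, or its adjoint orbit, \emph{non-resonant} if its adjoint action has no nonzero integer eigenvalue. Nilpotent elements are non-resonant. Theorem \ref{thm2} gives the exact generic rank for any non-resonant residues, and it has the following consequence.

\begin{theorem}\label{thm-ii}
Let $g\geq 2$, $d\geq 1$, and let $R_1,\ldots,R_d\in\g$ be non-resonant with sum zero. Then $\widehat\theta$ is an immersion at the generic system $(X,D,\delta)$ with these residues if and only if both of the following hold:
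\begin{enumerate}
\item for each linear subspace $\kk\subset\g$, at most $g\cdot\dim\kk$ indices $i$ have $R_i\in\kk$;
\item $g\cdot\dim G\geq 3g-3+d$, with strict inequality if the span of the $R_i$ has codimension at least two in $\g$.
\end{enumerate}
\end{theorem}

If only the conjugacy classes of the residues are fixed, the conditions on the residues almost entirely disappear (see Theorem \ref{thm3}).

\begin{theorem}\label{thm-iii}
Let $g\geq 2$, $d\geq 2$, let $\g$ be simple, and let $C_1,\ldots,C_d$ be nonzero non-resonant adjoint orbits. Then $d\widehat\theta$ has maximal rank at the generic point of each irreducible component of the locus of systems whose $i$-th residue lies in $C_i$ for all $i$. The only exceptions occur when $d=3$, $\g=\mathfrak{sp}(2r,\CC)$, each $C_i$ is the minimal nilpotent orbit, and $r=1$ or $g=2$.
\end{theorem}

Resonant residues are not treated here.

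As in \cite{BD} and \cite{ABDH}, the problem is reduced to the rank of a multiplication map of differentials, and we use the theorem of Lazarsfeld recorded in \cite{Gi}. The new step is to let the holomorphic part of $\delta$ tend to infinity while the residues stay fixed. In the limit each pole imposes one linear condition on the relations among $n$ holomorphic forms, and Rado's theorem on independent transversals counts how many of these conditions are independent.

Section \ref{sec-sys} computes the kernel of $d\widehat\theta$, and Section \ref{sec-rel} sets up the degeneration. Theorem \ref{thm-i} is proved in Section \ref{sec-main}, where Lemma \ref{lem-nh} handles non-hyperelliptic curves and Lemma \ref{lem-h} hyperelliptic ones. Theorems \ref{thm-ii} and \ref{thm-iii} are proved in Section \ref{sec-res}.

\section{Logarithmic differential systems and their monodromy}\label{sec-sys}

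From now on $d\geq 1$, $D=x_1+\cdots+x_d$ and $K=K_X$. We omit $X$ from cohomology groups. ``Generic'' means outside a nowhere dense closed analytic subset, and tangent spaces are taken in the orbifold sense.

Let $\mathcal S$ be the space of all systems, before taking the quotient by $G$. It is the vector bundle over ${\mathcal T}_{g,d}$ with fibers $H^0(K(D))\otimes\g$. For $R=(R_1,\ldots,R_d)\in\g^d$ with $\sum R_i=0$, the systems with residue $R_i$ at $x_i$ form an affine subbundle ${\mathcal S}_R$, whose fibers are modelled on $H^0(K)\otimes\g$.

\subsection{Irreducible systems}

The systems having a resonant residue form a closed analytic subset of $\mathcal S$ that misses the zero section. The reducible systems also form a closed analytic subset, because flag varieties are compact. The next lemma shows that the generic systems in the theorems above are irreducible. Its first part applies whenever $d\geq 2$ and $N>0$.

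\begin{lemma}\label{lem-irr}
Fix $(X,D)$.
\begin{enumerate}
\item If $h^0(K(D))\geq 2$, there is an irreducible system over $(X,D)$.
\item If $g\geq 2$, every ${\mathcal S}_R$ contains an irreducible system over $(X,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G$ is not a torus. Recall that there are finitely many conjugacy classes of proper parabolic subgroups $P$. For $y\in G/P$, let ${\mathfrak p}_y$ be the Lie algebra of its stabilizer.

(1) Take two generators $a_1,a_2$ of the semisimple Lie algebra $[\g,\g]$, take independent $\alpha_1,\alpha_2\in H^0(K(D))$, and put $\delta=\alpha_1a_1+\alpha_2a_2$. The $\alpha_j$ are independent in $H^1(X\setminus D,\CC)$, so the periods of $\delta$ span $\CC a_1+\CC a_2$. The holonomy of $t\delta$ along a loop $c$ is $\exp(-t\int_c\delta+O(t^2))$. Suppose that $t\delta$ is reducible for all $t$. Along a sequence $t\to 0$, the monodromy then fixes points $y_t$ of a single $G/P$, converging to some $y$. All periods of $\delta$ lie in ${\mathfrak p}_y$. Hence $[\g,\g]\subset{\mathfrak p}_y$, which is impossible.

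(2) Put $Y_P=\{(y,[a])\in G/P\times\PP(\g)\mid a\in{\mathfrak p}_y\}$. This is a smooth irreducible projective variety. The projection $Y_P\to\PP(\g)$ is surjective and generically finite, and its degree is the number of fixed points of a maximal torus on $G/P$, which is at least two.

Choose a nowhere vanishing $\omega\in H^0(K)\otimes\g$ for which $[\omega]:X\to\PP(\g)$ is nonconstant, and replace it by a general ${\rm GL}(\g)$--translate. For every $P$, the fiber product $X\times_{\PP(\g)}Y_P$ is a smooth curve by Kleiman's transversality theorem \cite{Kl}. It is connected by the Fulton--Hansen theorem \cite{FH}, since the image of $X\times Y_P$ in $\PP(\g)^2$ has dimension greater than $\dim\PP(\g)$. It is therefore irreducible, of degree at least two over $X$. Consequently $[\omega]$ does not lift to any $Y_P$.

Take $\delta_0$ with residues $R$, and suppose that $\delta_0+t\omega$ is reducible for all $t$. Along a sequence $t\to\infty$ there are horizontal sections $f_t:X\setminus D\to G/P$, with $P$ fixed. Embed $G/P$ equivariantly in $\PP(E)$ for a $G$--module $E$. Since the singularities are regular, $f_t$ extends to $X$. It defines a line subbundle of $E\otimes\cO_X$ with a logarithmic connection whose residue at $x_i$ is an eigenvalue of $R_i$ on $E$. By the residue theorem, the degrees of the $f_t$ are bounded. So a subsequence converges, locally uniformly outside a finite set, to a holomorphic map $f:X\to G/P$. Dividing the horizontality equation by $t$ and passing to the limit shows that $\omega(x)$ takes its values in ${\mathfrak p}_{f(x)}$. This lifts $[\omega]$ to $Y_P$, a contradiction.
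\end{proof}

\subsection{The differential of the monodromy map}

A system $(X,D,\delta)$ determines the multiplication map
$$\mu_\delta\,:\,H^0(K)\otimes\g^*\,\longrightarrow\,H^0(K^2(D))\, ,\qquad \eta\,\longmapsto\,\langle\eta,\delta\rangle\, ,$$
from a space of dimension $gn$ to one of dimension $N$. The following proposition is essentially the criterion in \cite[Section 4.2]{ABDH}. We include a proof, by the method that \cite{MT} uses for $d=0$, to show where non-resonance enters.

\begin{proposition}\label{prop-ker}
At an irreducible system with non-resonant residues,
$$\dim\ker d\widehat\theta\,=\,\dim\coker\mu_\delta\,=\,N-gn+\dim\ker\mu_\delta\, .$$
\end{proposition}

\begin{proof}
Choose a space $\mathcal B$ of smooth Beltrami differentials, compactly supported in $X\setminus D$, which maps isomorphically onto $H^0(K^2(D))^*=T_{(X,D)}{\mathcal T}_{g,d}$. Its small elements give a chart of ${\mathcal T}_{g,d}$ in which the complex structure is constant near $D$.

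Differentiating a path in $\mathcal S$ through $(X,D,\delta)$ gives a pair $(\beta,\alpha)$. Here $\beta\in\mathcal B$, and $\alpha$ is a closed smooth $\g$--valued one-form on $X\setminus D$, with $\alpha^{0,1}=\beta\delta$, which is meromorphic near $D$ with at most simple poles. The pairs with $\beta=0$ are the elements of $H^0(K(D))\otimes\g$. So the tangent space of $\mathcal S$ is the space of all such pairs. The tangent space of ${\mathbb T}(G)$ is its quotient by $\{(0,[\delta,u])\mid u\in\g\}$.

The tangent space of ${\mathcal R}_G$ is the first de Rham cohomology of $X\setminus D$ for the connection $\nabla=d+\ad\delta$. Up to sign, $d\widehat\theta$ sends $(\beta,\alpha)$ to the class of $\alpha$ (see \cite{Go}, \cite{MT}).

Suppose that $\alpha=\nabla u$ for a smooth map $u:X\setminus D\to\g$. Then $\overline\partial u=\beta\delta$. In a coordinate $z$ centered at $x_i$, the map $u$ is holomorphic on a punctured disk and satisfies
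$$zu'+[A(z),u]\,=\,b(z)\, ,$$
where $A$ and $b$ are holomorphic at $0$ and $A(0)=R_i$. By Gronwall's inequality $u$ has polynomial growth, so it is meromorphic. At a pole of order $k\geq 1$, its leading coefficient would be an eigenvector of $\ad R_i$ with eigenvalue $k$. Hence $u$ is smooth on $X$, and $\beta\delta$ is $\overline\partial$--exact on $X$. If moreover $\beta=0$, then $u$ is constant, and $(\beta,\alpha)$ is zero in the tangent space of ${\mathbb T}(G)$.

Conversely, suppose that $\beta\delta=\overline\partial u$ on $X$, and put $\alpha=\nabla u$. Then $d\alpha=-[\delta\wedge\beta\delta]=0$. So $(\beta,\alpha)$ is a tangent vector, and it is killed by $d\widehat\theta$.

Thus $\ker d\widehat\theta$ is isomorphic to the space of those $\beta\in\mathcal B$ for which $\beta\delta$ is $\overline\partial$--exact. By Serre duality, this space is the annihilator of the image of $\mu_\delta$.
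\end{proof}

\section{Relations among holomorphic one-forms}\label{sec-rel}

Let $V$ be a finite dimensional vector space. The space of relations of $\omega\in H^0(K)\otimes V$ is
$$Z_\omega\,:=\,\{\eta\in H^0(K)\otimes V^*\,\mid\,\langle\eta,\omega\rangle=0\}\, .$$
Put $\kappa(0)=\kappa(1)=0$, $\kappa(2)=1$, and $\kappa(c)=(c-3)g+3$ for $c\geq 3$.

\begin{lemma}\label{lem-kappa}
Let $X$ be of genus two, or non-hyperelliptic of genus $g\geq 3$. Then $\dim Z_\omega=\kappa(\dim V)$ for generic $\omega$.
\end{lemma}

\begin{proof}
This is clear for $\dim V\leq 1$. Two generic forms $\omega_1,\omega_2$ have no common zero, so their relations are the constant multiples of $(\omega_2,-\omega_1)$. For $\dim V\geq 3$ we must show that $\eta\mapsto\langle\eta,\omega\rangle$ maps onto $H^0(K^2)$. In genus two, the preceding count shows that two forms already suffice. For non-hyperelliptic $X$, \cite[Theorem 1.1]{Gi} states that $H^0(K)\otimes W\to H^0(K^2)$ is surjective for a generic three-dimensional subspace $W\subset H^0(K)$.
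\end{proof}

For $V=\g$ and $R\in\g^d$, define
$$Z_\omega(D,R)\,:=\,\{\eta\in Z_\omega\,\mid\,\langle\eta(x_i),R_i\rangle=0\ \text{ for }1\leq i\leq d\}\, .$$

\begin{lemma}\label{lem-deg}
Fix $(X,D)$, a tuple $R$ with sum zero, and $\omega\in H^0(K)\otimes\g$. The generic $\delta$ with residues $R$ satisfies $\dim\ker\mu_\delta\leq\dim Z_\omega(D,R)$.
\end{lemma}

\begin{proof}
Let $Q\subset H^0(K)\otimes\g^*$ be defined by the $d$ equations $\langle\eta(x_i),R_i\rangle=0$. If $\delta$ has residues $R$, these equations say that $\mu_\delta(\eta)$ has no pole, so $\ker\mu_\delta\subset Q$. Fix $\delta_0$ with residues $R$. For $\delta=\delta_0+t^{-1}\omega$, the kernel of $\mu_\delta$ is the kernel of $(\mu_\omega+t\mu_{\delta_0})\vert_Q$. At $t=0$ the latter kernel is $Z_\omega(D,R)$. The lemma follows by semicontinuity.
\end{proof}

We shall use Rado's theorem \cite{Ra} in its defect form (see \cite{Pe}). If $F_1,\ldots,F_d$ are nonempty subsets of a finite dimensional vector space, the largest dimension spanned by vectors $f_1\in F_1,\ldots,f_d\in F_d$ is
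$$\min_{I\subset\{1,\ldots,d\}}\Big(\dim{\rm span}\bigcup\nolimits_{i\in I}F_i+d-|I|\Big)\, .$$
Infinite sets are allowed, since each $F_i$ may be replaced by a finite subset with the same span. Taking annihilators gives the following.

\begin{lemma}\label{lem-rado}
Let $F_1,\ldots,F_d$ be nonempty sets of linear forms on a finite dimensional space $Z$. Let $Z_I$ be the common kernel of the forms in $\bigcup_{i\in I}F_i$. Then there are $f_i\in F_i$ such that
$$\dim\bigcap\nolimits_i\ker f_i\,=\,\max_{I\subset\{1,\ldots,d\}}\big(\dim Z_I-d+|I|\big)\, .$$
\end{lemma}

\section{Monodromy map over a given pointed curve}\label{sec-main}

\subsection{The main theorem}

Maximal rank means that $\dim\ker d\widehat\theta=\max\{0,N-gn\}$. So the following statement implies Theorem \ref{thm-i}.

\begin{theorem}\label{thm1}
Let $d\geq 2$, and fix any $(X,D)\in{\mathcal T}_{g,d}$. At the generic system over $(X,D)$,
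$$\dim\ker d\widehat\theta\,=\,\max\{0,\,N-gn\}\, ,$$
unless $g\geq 2$, $X$ is hyperelliptic, and $D$ is a fiber of the hyperelliptic map. In that case the dimension is $\max\{g-1,\,N-gn\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-irr} and Proposition \ref{prop-ker}, it suffices to find the rank of $\mu_\delta$ for generic $\delta$. If $g=0$, the source of $\mu_\delta$ is zero. If $g=1$, then $K$ is trivial, and $\mu_\delta$ is $\delta$ itself viewed as a linear map $\g^*\to H^0(K(D))$; a generic linear map has maximal rank. For $g\geq 2$ the rank is given by Lemmas \ref{lem-nh} and \ref{lem-h} below.
\end{proof}

\begin{remark}\label{rem-d1}
If $d=1$, the residue vanishes. For $g\geq 2$, moving the marked point then leaves the monodromy unchanged, so $\widehat\theta$ is nowhere an immersion. The assertion of \cite{ABDH} for $d=1$ and $g\geq 2$ should therefore be read after forgetting the marked point, when it becomes the theorem of \cite{BD}. For $g=d=1$, every $\delta$ takes values in a line of $\g$. So ${\mathbb T}(G)$ is empty unless $G$ is a torus, in which case $\widehat\theta$ is an immersion wherever $\delta\neq 0$.
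\end{remark}

\subsection{Non-hyperelliptic curves}

In this subsection $X$ is non-hyperelliptic of genus $g\geq 3$. Fix a basis $v_1,\ldots,v_n$ of $\g$, and write elements of $H^0(K)\otimes\g$ as $\omega=\sum\omega_jv_j$. For a reduced effective divisor $S$, let $Z_\omega(-S)$ be the space of relations that vanish on $S$.

\begin{lemma}\label{lem-van}
Let $n\geq 3$, and let $S$ be any reduced effective divisor, of degree $s$. For generic $\omega$,
$$\dim Z_\omega(-S)\,\leq\,\max\{0,\,\kappa(n)-s\}\, .$$
\end{lemma}

\begin{proof}
For $s=0$ this is Lemma \ref{lem-kappa}. For $s=1$ it holds because the relation $(\omega_2,-\omega_1,0,\ldots,0)$ vanishes nowhere. Let $s\geq 2$, and put $U=H^0(K(-S))$ and $u=\dim U$. Then $Z_\omega(-S)$ is the kernel of
\begin{equation}\label{eU}
U^{\oplus n}\,\longrightarrow\,H^0(K^2)\, ,\qquad(\eta_j)\,\longmapsto\,\sum\eta_j\omega_j\, .
\end{equation}
We may assume that $u\geq 1$. Clifford's theorem for $K(-S)$ gives
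\begin{equation}\label{eCl}
s\,\leq\,2(g-u)\, .
\end{equation}

\emph{The case $n=3$.} Each alternating form $A\in\bigwedge^2\g^*$ gives a relation $\eta_A=A(\omega,\cdot)$. Since $K$ is very ample, the values of a generic $\omega$ at two given points of $S$ span a plane in $\g$. The kernel of a nonzero $A$ is a line, so $\eta_A$ does not vanish on $S$. As $\dim Z_\omega=3$, the $\eta_A$ exhaust $Z_\omega$. Hence $Z_\omega(-S)=0$.

\emph{The case $n\geq 5$.} By the previous case, \eqref{eU} is injective on the sum of the first three summands. Using \eqref{eCl} we get
$$\dim Z_\omega(-S)\,\leq\,(n-3)u\,\leq\,(n-3)g-2(g-u)\,\leq\,\kappa(n)-s\, .$$

\emph{The case $n=4$.} By semicontinuity it suffices to exhibit one $\omega$. Take $\omega_3,\omega_4$ without common zeros. Their nonzero relations vanish nowhere, so $W=\omega_3U+\omega_4U$ has dimension $2u$. Let $B$ be a general effective divisor of degree $g-2$. It is disjoint from $S$, it has $h^0(\cO_X(B))=1$, and it imposes $\min\{2u,g-2\}$ conditions on $W$. By the general position theorem for the canonical curve \cite[p.~249]{GH}, $|K(-B)|$ is a pencil without base points. Let $\omega_1,\omega_2$ be a basis of $H^0(K(-B))$. By the base point free pencil trick, the kernel of $U^{\oplus 2}\to\omega_1U+\omega_2U$ is $H^0(\cO_X(B-S))=0$.

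So $\omega_1U+\omega_2U$ has dimension $2u$, and its elements vanish on $B$. The rank of \eqref{eU} is therefore at least $2u+\min\{2u,g-2\}$. By \eqref{eCl},
$$\dim Z_\omega(-S)\,\leq\,\max\{0,\,2u-g+2\}\,\leq\,\max\{0,\,g+2-s\}\, .$$
Since $\kappa(4)=g+3$, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem-nh}
For every reduced effective divisor $D$ of degree $d\geq 2$ on $X$, the map $\mu_\delta$ has maximal rank for generic $\delta$.
\end{lemma}

\begin{proof}
If $n=1$, then $\mu_\delta$ is injective for $\delta\neq 0$. If $n=2$ and $\omega$ is generic, then $Z_\omega$ is spanned by a nowhere vanishing relation $\eta$. Choose $R_1=-R_2$ with $\langle\eta(x_1),R_1\rangle\neq 0$, and let the other $R_i$ be zero. Lemma \ref{lem-deg} gives an injective $\mu_\delta$.

Let $n\geq 3$, so that $\kappa(n)-d=gn-N$. By Lemma \ref{lem-deg} and semicontinuity, it suffices to find $\omega$ and $R$ such that $\sum R_i=0$ and
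\begin{equation}\label{egoal}
\dim Z_\omega(D,R)\,\leq\,\max\{0,\,\kappa(n)-d\}\, .
\end{equation}

First assume that $d>n$. Choose $\omega$ satisfying Lemma \ref{lem-van} for all the divisors $D_I=\sum_{i\in I}x_i$. Trivialize the fibers $K_{x_i}$, and apply Lemma \ref{lem-rado} to $Z=Z_\omega$ with
$$F_i\,=\,\{\eta\mapsto\langle\eta(x_i),a\rangle\,\mid\,a\in\g\}\, .$$
Here $Z_I=Z_\omega(-D_I)$, so $\dim Z_I-d+|I|\leq\max\{0,\kappa(n)-d\}$. Thus \eqref{egoal} holds for some $R\in\g^d$, and hence for generic $R\in\g^d$. Since $d>n$, a generic $d$--tuple satisfies a linear relation $\sum c_iR_i=0$ in which every $c_i$ is nonzero. Replacing $R_i$ by $c_iR_i$ makes the sum zero and does not change $Z_\omega(D,R)$.

Now assume that $d\leq n$. Put $R_i=v_i$ for $i<d$, and $R_d=-(v_1+\cdots+v_{d-1})$. The relations $\eta_A=A(\omega,\cdot)$, for $A\in\bigwedge^2\g^*$, satisfy $\langle\eta_A(x_i),R_i\rangle=A(\omega(x_i),R_i)$. So \eqref{egoal} holds for generic $\omega$, provided that the $d$ bivectors $\omega(x_i)\wedge R_i$ are linearly independent. This is an open condition, and we check it for one $\omega$.

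Take $\omega=\alpha v_n+\alpha'v_2$, where $\alpha$ has no zero on $D$ and $f=\alpha'/\alpha$ satisfies $f(x_1)\neq f(x_d)$. Suppose that
$$\sum\nolimits_i c_i\,(v_n+f(x_i)v_2)\wedge R_i\,=\,0\, .$$
The terms involving $v_n$ give $\sum c_iR_i=0$, so all the $c_i$ are equal. The coefficient of $v_2\wedge v_1$ is then $c_1(f(x_1)-f(x_d))$. Hence all the $c_i$ vanish.
\end{proof}

\subsection{Hyperelliptic curves}

\begin{lemma}\label{lem-h}
Let $\pi:X\to\PP^1$ be a double cover of genus $g\geq 2$, and let $d\geq 2$. If $D$ is not a fiber of $\pi$, the generic $\mu_\delta$ has maximal rank. If $D$ is a fiber, the generic $\mu_\delta$ has rank $\min\{gn,2g\}$.
\end{lemma}

\begin{proof}
We use the following fact about $\PP^1$. If $E=\bigoplus_j\cO(b_j)$ and $b_j\leq a$ for all $j$, then a generic homomorphism $E\to\cO(a)$ induces a map of maximal rank
\begin{equation}\label{eP1}
H^0(\PP^1,E(g-1))\,\longrightarrow\,H^0(\PP^1,\cO(a+g-1))\, .
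\end{equation}
Indeed, take the components to be monomials. The image of the $j$-th summand is spanned by $\max\{0,b_j+g\}$ consecutive monomials, and this block can be placed anywhere among the monomials of the target. The blocks can thus be made either pairwise disjoint or covering.

We have $K=\pi^*\cO(g-1)$ and $H^0(K)=H^0(\PP^1,\cO(g-1))$. If $D$ is a fiber, then $K(D)=\pi^*\cO(g)$ and $H^0(K(D))=H^0(\PP^1,\cO(g))$, since both spaces have dimension $g+1$. So $\mu_\delta$ is the map \eqref{eP1} with $E=\cO^{\oplus n}$ and $a=g$, followed by an inclusion. This proves the second assertion.

Suppose that $D$ is not a fiber. Write $F=\pi_*(K(D))=\cO(a)\oplus\cO(b)$ with $a\geq b$. The space $H^1(\PP^1,F(-1))$ is dual to $H^0(X,\pi^*\cO(1)(-D))=0$, so $b\geq 0$. To give $\delta$ is to give a homomorphism
$$(\phi_1,\phi_2)\,:\,\cO^{\oplus n}\,\longrightarrow\,\cO(a)\oplus\cO(b)\, ,$$
and $\mu_\delta$ is the induced map on sections after twisting by $\cO(g-1)$.

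The case $n=1$ is clear, so let $n\geq 2$. Choose $\phi_2$ generic. It is a surjection of sheaves, and all summands of its kernel $M$ have degree at most $0$. Since ${\rm Ext}^1(\cO(b),\cO(a))=0$, we can choose $\phi_1$ so that $\phi_1\vert_M$ is a generic homomorphism $M\to\cO(a)$. If the map \eqref{eP1} for $\phi_2$ is injective, then so is $\mu_\delta$. Otherwise that map is surjective, with kernel $H^0(\PP^1,M(g-1))$. In this case $\mu_\delta$ has the same kernel and cokernel as the map \eqref{eP1} for $\phi_1\vert_M$, which has maximal rank.
\end{proof}

\section{Monodromy map and prescribed residues}\label{sec-res}

\subsection{Fixed residues}

For $R\in\g^d$ and a positive integer $\gamma$, put
\begin{equation}\label{esig}
\sigma_\gamma(R)\,:=\,\max_{\kk\subset\g}\big(\#\{i\mid R_i\in\kk\}-\gamma\dim\kk\big)\,\geq\,0\, ,
\end{equation}
where $\kk$ runs over all linear subspaces. Put $\varepsilon(R)=1$ if the span of the $R_i$ has codimension at least two in $\g$, and $\varepsilon(R)=0$ otherwise. Theorem \ref{thm-ii} describes when the right side of the following formula vanishes.

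\begin{theorem}\label{thm2}
Let $g\geq 2$, and let $R_1,\ldots,R_d$ be non-resonant with sum zero. At the generic point of ${\mathcal S}_R$,
$$\dim\ker d\widehat\theta\,=\,\max\{\sigma_g(R),\ N-gn+\varepsilon(R)\}\, .$$
This also holds for generic $D$ and $\delta$ on any fixed $X$ that is non-hyperelliptic or of genus two.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-irr} and Proposition \ref{prop-ker}, we must compute $\dim\coker\mu_\delta$. We first show that the right side is a lower bound at every point of ${\mathcal S}_R$.

Given $\kk$, let $I=\{i\mid R_i\in\kk\}$. The evaluation map $H^0(K^2(D))\to\bigoplus_{i\in I}K^2(D)_{x_i}$ is surjective, because $H^1(K^2)=0$. Its composition with $\mu_\delta$ factors through $H^0(K)\otimes\kk^*$. Hence $\dim\coker\mu_\delta\geq|I|-g\dim\kk$.

If $\varepsilon(R)=1$, take independent $\lambda_1,\lambda_2\in\g^*$ that kill all the $R_i$. The forms $\delta_j=\langle\lambda_j,\delta\rangle$ are holomorphic, and $\delta_2\lambda_1-\delta_1\lambda_2\in\ker\mu_\delta$. If this element is zero, then $\delta_1=0$ and $H^0(K)\otimes\lambda_1\subset\ker\mu_\delta$. So $\dim\ker\mu_\delta\geq\varepsilon(R)$ in all cases, which completes the lower bound.

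For the upper bound, fix $X$ as in the statement. For $I\subset\{1,\ldots,d\}$, let $\kk_I$ be the span of the $R_i$ with $i\in I$, and let $k_I$ be its dimension. Choose $\omega\in H^0(K)\otimes\g$ so that all of its images $\omega_I\in H^0(K)\otimes(\g/\kk_I)$ satisfy Lemma \ref{lem-kappa}. Apply Lemma \ref{lem-rado} to $Z=Z_\omega$, this time letting the points move:
$$F_i\,=\,\{\eta\mapsto\langle\eta(v),R_i\rangle\,\mid\,v\text{ is a nonzero tangent vector of }X\}\, .$$
Then $Z_I=Z_\omega\cap(H^0(K)\otimes\kk_I^\perp)=Z_{\omega_I}$. So there is a point $(x_1,\ldots,x_d)\in X^d$ at which
$$\dim Z_\omega(D,R)\,\leq\,\max_I\big(\kappa(n-k_I)-d+|I|\big)\, .$$
This is a Zariski open condition on $X^d$, so it holds for generic distinct points. By Lemma \ref{lem-deg}, for generic $D$ and $\delta$ we have
$$\dim\coker\mu_\delta\,\leq\,\max_I\big(N-gn+\kappa(n-k_I)-d+|I|\big)\, .$$
If $n-k_I\geq 3$, the term indexed by $I$ equals $|I|-gk_I$, which is at most $\sigma_g(R)$. If $n-k_I\leq 2$, then $\kappa(n-k_I)-d+|I|\leq 1$, with equality only when $|I|=d$ and $n-k_I=2$. So that term is at most $N-gn+\varepsilon(R)$.
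\end{proof}

\subsection{Residues in fixed adjoint orbits}

Let $\g$ be simple, and let $C_1,\ldots,C_d$ be nonzero adjoint orbits. Put
$$\Sigma\,:=\,\Big\{R\in C_1\times\cdots\times C_d\ \Big\vert\ \sum R_i=0\Big\}\, .$$
This variety may be singular or reducible. Let $\Sigma^\circ$ be the dense Zariski open subset consisting of the points near which all the dimensions $k_I=\dim{\rm span}\{R_i\mid i\in I\}$ are constant on $\Sigma$.

Denote by $(\cdot,\cdot)$ the Killing form, and by $\mathbf O$ the minimal nilpotent orbit, that is, the orbit of a highest root vector. It is irreducible and it spans $\g$. There is a constant $c_0$ such that
\begin{equation}\label{eext}
[e,[e,a]]\,=\,c_0\,(e,a)\,e\qquad\text{for all }e\in{\mathbf O},\ a\in\g\, .
\end{equation}
This standard identity follows from the grading by the highest coroot, whose degrees lie in $[-2,2]$ and whose two extreme pieces are lines. For $\g=\mathfrak{sp}(2r,\CC)={\rm Sym}^2\CC^{2r}$, $r\geq 1$, the orbit $\mathbf O$ consists of the nonzero squares. We call
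$$d=3\, ,\qquad\g\cong\mathfrak{sp}(2r,\CC)\, ,\qquad C_1=C_2=C_3={\mathbf O}$$
the \emph{symplectic case}.

\begin{proposition}\label{prop-orb}
Outside the symplectic case, $\sigma_\gamma(R)=\max\{0,\,d-\gamma n\}$ for all $R\in\Sigma^\circ$ and all integers $\gamma\geq 2$.
\end{proposition}

\begin{proof}
Let $\kk$ be a subspace of least dimension attaining the maximum in \eqref{esig}. The formula holds if $\kk=0$ or $\kk=\g$. We assume that $0\neq\kk\neq\g$, so that $\kk$ is not an ideal, and we show that we are in the symplectic case.

Put $k=\dim\kk$ and $I=\{i\mid R_i\in\kk\}$. By the choice of $\kk$, every proper subspace $\kk'\subset\kk$ satisfies
\begin{equation}\label{emin}
\#\{i\in I\mid R_i\notin\kk'\}\,\geq\,\gamma\dim(\kk/\kk')+1\, .
\end{equation}
In particular, the $R_i$ with $i\in I$ span $\kk$. Define
$$L=\Big\{t\in\CC^I\ \Big\vert\ \sum t_iR_i=0\Big\}\, ,\qquad B:L\times L\longrightarrow\kk\, ,\quad B(t,t')=\sum t_it'_iR_i\, .$$
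For $\lambda\in\kk^*$ put $q_\lambda=\lambda\circ B$. For $e\in\mathbf O$, write $q_e$ for the form given by $\lambda=(e,\cdot)\vert_\kk$.

\emph{Step 1: a bound on the rank of $q_\lambda$.} Let $\lambda\neq 0$. Put $J=\{i\in I\mid\lambda(R_i)\neq 0\}$, let $\kk'\subset\ker\lambda$ be the span of the $R_i$ with $i\in I\setminus J$, and put $c=\dim(\kk/\kk')\geq 1$. The image of $L$ in $\CC^J$ is the kernel of the surjection $\CC^J\to\kk/\kk'$, so it has codimension $c$. The form $q_\lambda$ is pulled back from a nondegenerate diagonal form on $\CC^J$. By \eqref{emin},
\begin{equation}\label{erk}
\rk q_\lambda\,\geq\,|J|-2c\,\geq\,(\gamma-2)c+1\, .
\end{equation}
In particular $q_\lambda\neq 0$, so the values of $B$ span $\kk$.

\emph{Step 2: if $e\in\mathbf O$ and $\rk q_e\neq 1$, then $[e,\kk]\subset\kk$.} Take $t\in L$ with $q_e(t,t)=0$. Put $R_i(s)=\exp(st_i\ad e)R_i$ for $i\in I$, and leave the other residues unchanged. By \eqref{eext},
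$$\sum_{i\in I}\big(R_i(s)-R_i\big)\,=\,s\Big[e,\sum t_iR_i\Big]+\frac{c_0s^2}{2}\,q_e(t,t)\,e\,=\,0\, .$$
So $R(s)$ is a path in $\Sigma$. Since $k_I$ is constant near $R$, each $t'\in L$ extends to a holomorphic family of relations $\sum_{i\in I}t'_i(s)R_i(s)=0$. Differentiating at $s=0$ gives $[e,B(t,t')]\in\kk$. The isotropic vectors of a complex quadratic form of rank different from one span the whole space. As the values of $B$ span $\kk$, the claim follows.

\emph{Step 3: $k=1$, $|I|=3$, and $\sum_{i\in I}R_i=0$.} If some $q_e$ had rank at least two, the same would hold on a dense open subset of $\mathbf O$. Such a subset spans $\g$, so $\kk$ would be an ideal by Step 2. Hence $\rk q_e\leq 1$ for all $e\in\mathbf O$.

For generic $e$ we have $J=I$ and $c=k$ in Step 1. Then \eqref{erk} forces $\gamma=2$ and $|I|=2k+1$, so $\dim L=k+1$. Let $L^\perp$ be the orthogonal of $L$ for the nondegenerate form $\sum(e,R_i)t_it'_i$ on $\CC^I$. Both $L^\perp$ and the radical $L\cap L^\perp$ of $q_e$ have dimension $k$, so $L^\perp\subset L$. The vector ${\mathbf 1}=(1,\ldots,1)$ lies in $L^\perp$. Therefore ${\mathbf 1}\in L$, which means that $\sum_{i\in I}R_i=0$.

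We claim that the radical of $B$ is $\CC{\mathbf 1}$. It clearly contains $\mathbf 1$. If $t$ is in the radical, then coordinatewise multiplication by $t$ preserves $L$. Let $I_1,\ldots,I_p$ be the level sets of $t$. Then $L=\bigoplus_j(L\cap\CC^{I_j})$, and so $\kk=\bigoplus_j\kk_{I_j}$. By \eqref{emin}, $|I_j|\geq 2k_{I_j}+1$ for each $j$. Summing gives $2k+1\geq 2k+p$. So $p=1$, as claimed.

Write $q_e=\ell_e^2$, where $\ell_e$ is a linear form on the $k$--dimensional space $L/\CC{\mathbf 1}$. By the claim, and since $\mathbf O$ spans $\g$, the $\ell_e$ have trivial common kernel. Choose a basis $\ell_1,\ldots,\ell_k$ among them. The space $\{q_\lambda\mid\lambda\in\kk^*\}$ has dimension $k$, so it is spanned by $\ell_1^2,\ldots,\ell_k^2$. Its elements of rank at most one form the union of the $k$ lines $\CC\ell_j^2$. Since $\mathbf O$ is irreducible, all the $q_e$ lie on one of these lines. Hence $k=1$ and $|I|=3$.

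\emph{Step 4: $d=3$.} Write $\kk=\CC x$. Suppose that there is an index $j\notin I$, and take $i\in I$. By Step 3, we remain in $\Sigma$ when all the residues with index outside $I$ are conjugated by one element $h\in G$. We may then conjugate the two residues $R_i$ and $R'_j=\Ad(h)R_j$ by $\exp(s(R_i+R'_j))$, which preserves their sum; this is the bending deformation of \cite{KM}. For $h$ near the identity and $s$ small, $k_I$ is still one, and the two other residues indexed by $I$ have not moved. Differentiating in $s$ gives $[\Ad(h)R_j,x]\in\CC x$. The elements $\Ad(h)R_j$ span $\g$, so $\kk$ is an ideal, a contradiction.

\emph{Step 5: $\g$ is symplectic and $x\in\mathbf O$.} Let $e\in\mathbf O$ satisfy $(e,x)=0$. Then $q_e=0$, so $[e,x]\in\CC x$ by Step 2. Since $\ad e$ is nilpotent, $[e,x]=0$. Equivalently, $x$ is orthogonal to $T_e{\mathbf O}=[\g,e]$. Thus the hyperplane section $H$ defined by $x$ on the flag variety $\PP({\mathbf O})$ is singular at each of its points. It follows that $H=2H'+H''$, with $H'$ and $H''$ effective and $H'\neq 0$.

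By the Borel--Weil theorem, effective divisors on a flag variety correspond to dominant weights, and $H$ corresponds to the highest root. So the highest root has a coefficient at least two in the basis of fundamental weights. This happens only in type $C_r$, $r\geq 1$, which includes $A_1$ and $B_2$. Indeed, the highest root is $\varpi_1+\varpi_r$ in type $A_r$, and it is a fundamental weight in the remaining types. In type $C_r$ we have $\PP({\mathbf O})=\PP^{2r-1}$, and $H$ is the quadric defined by $x$. Since $H$ is a double hyperplane, $x$ is a square. All three $R_i$ are nonzero multiples of $x$, so we are in the symplectic case.
\end{proof}

The systems with residues in $\Sigma$ form an affine bundle over ${\mathcal T}_{g,d}\times\Sigma$, whose irreducible components correspond to those of $\Sigma$. The following is the precise form of Theorem \ref{thm-iii}.

\begin{theorem}\label{thm3}
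Let $g\geq 2$, let $\g$ be simple, and let the orbits $C_i$ be nonzero and non-resonant. For each $R\in\Sigma^\circ$, at the generic point of ${\mathcal S}_R$ we have
$$\dim\ker d\widehat\theta\,=\,\max\{0,\,N-gn\}\, ,$$
except in the symplectic case with $r=1$ or $g=2$. In those cases $N\leq gn$ and the kernel has dimension one.
\end{theorem}

\begin{proof}
Outside the symplectic case, Theorem \ref{thm2} and Proposition \ref{prop-orb} give
$$\dim\ker d\widehat\theta\,=\,\max\{0,\,N-gn+\varepsilon(R)\}\, ,$$
because $d<N$. It remains to show that $\varepsilon(R)=1$ implies $N<gn$. Suppose that the span of the $R_i$ has dimension $m\leq n-2$. Then $\sigma_2(R)\geq d-2m>d-2n$. By Proposition \ref{prop-orb} this forces $\sigma_2(R)=0$, and hence $d\leq 2m\leq 2n-4$. Since $n\geq 3$ and $g\geq 2$,
$$N-gn\,=\,d-3-g(n-3)\,\leq\,2n-7-2(n-3)\,=\,-1\, .$$

In the symplectic case the $R_i$ are proportional, since the sum of the squares of two independent vectors is not a square. So $\sigma_g(R)=\max\{0,3-g\}$, $\varepsilon(R)=1$ and $N=3g$. By Theorem \ref{thm2}, the kernel has dimension $\max\{0,\,3-g,\,1-g(n-3)\}$. This is one if $g=2$ or $n=3$, and zero otherwise.
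\end{proof}

\begin{remark}
Steps 1 and 2 apply to arbitrary orbits in any reductive $\g$, with $e$ in the minimal orbit of a simple factor. For $\gamma\geq 3$, the bound \eqref{erk} shows that no $q_e$ has rank one, so $\kk$ is an ideal. Hence, for $g\geq 3$ and $R\in\Sigma^\circ$, condition (1) of Theorem \ref{thm-ii} only has to be tested on the ideals of $\g$, and it depends only on the orbits $C_i$.
\end{remark}

\end{document}
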